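# Short proofs for online matching with recourse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angelopoulos, Dürr and Jin proved upper and lower bounds for online matching when each edge may change status at most $k$ times. We give short proofs of these bounds, in equal or stronger form. The upper bound follows from a single sum of vertex prices. All lower bounds follow from a single recursion, which replaces the phases, counters and invariants of the original proofs. The same recursion shows that the optimal deterministic ratio is $1+\Theta(\log k/k)$. We also correct the stated guarantee of their algorithm $L$-Greedy.

## 1. Introduction

Edges of a graph arrive one at a time. An online algorithm maintains a matching $M$ and may *flip* each edge (insert it into $M$ or remove it) at most $k$ times. In the *limited departure model*, the adversary may also delete edges that are not currently in $M$. An edge that reappears counts as new.

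An algorithm has ratio $\rho$ if $\mathrm{OPT}\le\rho|M|$ on every request sequence, where $\mathrm{OPT}$ is the maximum size of a matching. Let $\rho_k$ and $\rho_k^{\rm dep}$ be the infimal ratios of deterministic algorithms without and with limited departures. Clearly $\rho_k\le\rho_k^{\rm dep}$.

### Previous results

Avitabile, Mathieu and Parkinson [2] introduced the problem. Their doubling algorithm, AMP, has ratio $1+O(\log k/k)$, and their construction gives $\rho_k\ge1+1/k$. Boyar et al. [5] showed $\rho_1=2$ and $\rho_2=3/2$. The best bounds and the simplest proofs that I know of are those of Angelopoulos, Dürr and Jin [1]:

* **Theorem 1 of [1].** For even $k\ge4$, AMP has ratio at most $\min_{r>1}r/(1-r^{2-k})=1+O(\log k/k)$.
* **Theorem 3 of [1].** For $k\ge3$, $\rho_k\ge1+\frac1{k-1}$.
* **Theorems 4 and 5 of [1].** For even $k\ge4$,
$$\rho_k^{\rm dep}\ \ge\ \frac{k^2-3k+6}{k^2-4k+7}\ =\ 1+\frac1{k-3+4/(k-1)}.$$

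Their remaining theorem, Theorem 2, concerns the algorithm $L$-Greedy. Recent work on budgets per vertex [6] treats a different model, with vertex arrivals and augmenting paths of length at most three.

### What is new

The following theorem implies all three statements above.

**Main Theorem.**

**(a)** For all $k\ge2$ and $r>1$, we have $\rho_k\le\rho_k^{\rm dep}\le r+r^{1-k}$. For even $k$, AMP with parameter $r$ has ratio at most $r/(1-r^{1-k})$ under arrivals. With $r=k^{1/(k-1)}$, both bounds are $1+O(\log k/k)$.

**(b)** For all $k\ge3$, we have $\rho_k\ge1+\frac1{k-1}$.

**(c)** We have $\rho_4^{\rm dep}\ge\frac{10}7$, and $\rho_k^{\rm dep}\ge1+\frac1{k-3}$ for all even $k\ge6$.

The largest simplification is in (c). The proof in [1] uses two games, with three and two phases, counters for several families of strings, five invariants, and $\varepsilon$-dependent rules for changing phase. Here each path receives one number, and (c) reduces to a few linear inequalities. The same lemma gives (b). It applies directly to arbitrary algorithms, so no reduction to algorithms that only augment is needed.

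Two supplements follow the main proof. Section 4 proves $\rho_k\ge1+\Omega(\log k/k)$, which closes the asymptotic gap in both models. Section 5 shows that the explicit bound in Theorem 2 of [1] is false. It also proves a corrected bound, still $1+O(1/\sqrt k)$, by double counting.

**Credit.** The encoding of paths by words, the basic moves, the path used in (b) and the recycling step in (c) come from [1]. The recursion that analyses them is new. Exponential prices are a classical device from online routing [3].

## 2. The upper bound

We use two standard facts. Applying an augmenting path keeps matched vertices matched. If $O$ is a maximum matching, then $M\triangle O$ contains $\mathrm{OPT}-|M|$ vertex-disjoint augmenting paths for $M$.

**Algorithm.** A vertex that has lain on $j\ge1$ applied paths has price $\frac12r^{j-k}$. All other vertices have price $0$. While some augmenting path has total price less than $1$, apply it.

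**Proof of (a).** If an edge has been flipped $k$ times, both its endpoints have price at least $\frac12$. So it is never flipped again.

An augmentation gives the two ends of the path a total price of $r^{1-k}$. It multiplies the other prices on the path, whose sum is less than $1$, by $r$. Hence the sum $P$ of all prices grows by at most $r-1+r^{1-k}$, while $|M|$ grows by $1$. Departures change neither quantity.

Once a request has been served, every augmenting path has price at least $1$. Therefore
$$\mathrm{OPT}-|M|\ \le\ P\ \le\ (r-1+r^{1-k})\,|M|.$$

For the claim about AMP itself, we shorten the argument of [1]. AMP maintains a maximum matching $O$ by augmenting paths, and starts a new phase whenever $\ell=\lfloor\log_r|O|\rfloor$ increases. At the start of phase $p$, it sets $M$ to the current optimum $O_p$ minus the edges already flipped $k$ times. This is legal because $k$ is even.

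An edge is flipped at most once per phase, so an omitted edge belonged to some $O_i$ with $i\le p-k$. Both its ends are then covered by $O_{p-k}$. Thus at most $|O_{p-k}|<r^{\ell-k+1}$ edges are omitted, and none if $p\le k$. Throughout the phase, $|M|\ge r^\ell-r^{\ell-k+1}$ and $\mathrm{OPT}<r^{\ell+1}$. ∎

## 3. The lower bounds

### Words and moves

The adversary maintains vertex-disjoint paths, each with an even number of vertices. A path on $2n$ vertices is *full* if $M$ contains its $n$ odd-numbered edges. Otherwise $M$ contains at most $n-1$ of its edges.

Each path carries a *word* $w=[w_1\dots w_{2n-1}]$ of *size* $|w|=n$. The word is a promise: **whenever the path is full, its $i$-th edge has been flipped at least $w_i$ times.** For example, a fresh edge may carry $[1]$, and a fresh path of three edges may carry $[101]$. A word with an entry greater than $k$ is *dead*, and its path can never be full.

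The following moves can be made on a full path. Each keeps the promise.

* **Extend.** Attach a new pendant edge at each end. Odd and even positions swap, so every edge must flip before the path is full again. The new word is $[1\,(w_1+1)\cdots(w_{2n-1}+1)\,1]$, of size $n+1$.
* **Cut at an entry $w_i=k$.** Edge $i$ can never flip again. If $i$ is even, it stays outside $M$ forever. If $i$ is odd, its neighbouring edges stay outside $M$ forever. Disregard these unusable edges, which splits the word into subwords.
* **Regroup** (departure model only). Delete the even-numbered edges. Join the odd-numbered edges into paths in any way, using fresh edges. Old edges keep their entries and fresh edges get $0$.

Deletions are made one at a time, each while all the odd-numbered edges are in $M$. If the algorithm drops one of these edges in between, the regrouping is suspended until the path is full again. In the meantime it counts as the old path, not full.

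### The recursion

Fix $q>1$. The adversary wants to make $\mathrm{OPT}-q(\mathrm{OPT}-|M|)$ negative. Accordingly, we charge each path its size, with a discount of $q$ if it is not full.

A *plan* is a finite rooted tree of words in which the children of each inner node are the result of one move. The *cost* of a node $w$ is:

* $|w|$, if it is a leaf that is not dead;
* $|w|-q$, if it is a dead leaf;
* the maximum of $|w|-q$ and the sum of its children's costs, if it is an inner node.

Let $c(w)$ be the infimum of the root's cost over all plans with root $w$. Then
$$|w|-q\ \le\ c(w)\ \le\ |w|. \tag{1}$$
If $j\ge0$ extensions, possibly followed by a cut or a regrouping, turn $w$ into $u_1,\dots,u_m$, then
$$c(w)\ \le\ \max\{\,|w|+j-q,\ \ c(u_1)+\dots+c(u_m)\,\}. \tag{2}$$
If $w$ has an entry $t\le k$, then $k+1-t$ extensions make it dead, so
$$c(w)\ \le\ |w|+(k+1-t)-q. \tag{3}$$

**Lemma.** If $c[1]<0$ or $c[101]<0$, then every deterministic algorithm has ratio at least $q/(q-1)$.

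*Proof.* Take a plan of negative cost and present its root as a fresh path. Whenever a path at an inner node is full, make the prescribed move. The sum of the costs of the current nodes never increases. The plan is finite, so play stops, having used a number of vertices that is bounded in advance.

At the end, each path is either not full or at a leaf that is not dead. In both cases, a path $w$ containing $m$ edges of $M$ has cost at least $|w|-q(|w|-m)$. Let $N\le\mathrm{OPT}$ be the total size of the paths. They contain all of $M$, so summing gives $0>N-q(N-|M|)$. Hence $\mathrm{OPT}>\frac q{q-1}|M|$. ∎

### Proof of (b)

It suffices to show $c[1]<0$ for every $q>k$. Extend $[1]$ to $[12\cdots k\cdots21]$, which has size $k$, and cut at $k$. The first term in (2) is $k-q<0$. We bound the pieces by (3), identifying a word with its reverse.

* For even $k$, the pieces are two copies of $u=[12\cdots(k-1)]$, and $c(u)\le\frac k2+2-q$.
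* For odd $k$, the pieces are $[k]$ and two copies of $u=[12\cdots(k-2)]$. Here $c[k]\le2-q$ and $c(u)\le\frac{k-1}2+3-q$.

For $k\ge4$ all these bounds are negative, so $c[1]<0$. For $k=3$ we have $u=[1]$. If $c[1]\ge0$, then (2) gives $c[1]\le2c[1]+2-q$. Thus $c[1]\ge q-2>1$, contradicting (1). ∎

### Proof of (c)

Let $q>k-2$ if $k\ge6$, and let $q>10/3$ if $k=4$. It suffices to show $c[101]<0$.

Extend $[303]$ exactly $k-4$ times. The result has size $k-2$ and has two entries $k-1$ in odd positions. Regroup it into two words of size $\frac k2-1$, each containing one of these entries. By (2) and (3),
$$c[303]\ \le\ \max\{k-2-q,\ k+2-2q\}\ <\ 0.$$

Next, two extensions and a regrouping give
$$[101]\to[12121]\to[1232321]\to[101],\,[303].$$
So $c[101]\le\max\{4-q,\ c[101]+c[303]\}$. The second term is smaller than $c[101]$, which is finite by (1). Hence
$$c[101]\le4-q. \tag{4}$$
This is negative when $k\ge6$.

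For $k=4$, suppose $c[101]\ge0$. By (3), $c[3]\le3-q$. Apply (2) to the moves
$$[101]\to[1],[1]\qquad\text{and}\qquad[1]\to[121]\to[12321]\to[101],[3].$$
We get
$$c[101]\ \le\ 2c[1]\ \le\ 2\,(c[101]+3-q).$$
Together with (4), this gives $2q-6\le c[101]\le4-q$. So $q\le10/3$, a contradiction. ∎

This completes the proof of the Main Theorem.

## 4. The logarithm is necessary

**Theorem A.** If $h\ge2$ is an integer with $h2^h\ge k$, then $\rho_k\ge1+1/(3\cdot2^h+2)$. Consequently, both $\rho_k$ and $\rho_k^{\rm dep}$ are $1+\Theta(\log k/k)$.

*Proof.* We add one move that uses only arrivals. It rests on the standard observation that attaching a pendant edge to a vertex effectively deletes that vertex (see, e.g., [4]).

To *excise* some odd-numbered edges of a full path, attach a new pendant edge to each of their endpoints. The children are the subpaths left when these endpoints are removed. In the definition of cost, add a toll of $2$ per excised edge to the children's sum.

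The Lemma remains true. Suppose $x$ edges have been excised in total. Include the $2x$ pendant edges in $N$, so that still $N\le\mathrm{OPT}$. At most $2x$ edges of $M$ lie outside the current paths, since each such edge touches an endpoint of an excised edge. So the current costs plus the tolls, whose sum is negative, again total at least $N-q(N-|M|)$.

Put $s=2^h$ and $q=3s+3$. We prove the following by induction on $j=1,\dots,h$.

> Every word $w$ of size $2^j-1$ whose entries all exceed $k-js$ has $c(w)\le-(s+4)$.

Extend $w$ exactly $s$ times. Every word $u$ along the way satisfies $|u|-q\le2s-1-q=-(s+4)$. If $j=1$, the last word is dead and we are done.

Let $j>1$. Since $s$ is even, the edges of $w$ are in positions of their original parity. Excise the middle edge of $w$ and the nearest odd-numbered edge on each side of $w$. This leaves two tails of total size $s-2$ and the two halves of $w$. Each half has size $2^{j-1}-1$ and entries exceeding $k-(j-1)s$. By (1) and induction, the toll, tails and halves contribute at most
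$$6+(s-2)-2(s+4)=-(s+4).$$
This proves the claim.

Now $s-2$ extensions turn $[1]$ into a word of size $s-1$ with positive entries. The claim applies to it with $j=h$, so $c[1]<0$, and the Lemma gives the stated bound. The least admissible $h$ has $2^h=O(k/\log k)$. Part (a) supplies the matching upper bound. ∎

## 5. The algorithm $L$-Greedy

$L$-Greedy maintains a maximum matching $O$ by augmenting paths. It applies any augmenting path in $M\triangle O$ that has at most $2L+1$ edges, none of which has been flipped $k$ times.

For even $k\ge6$ and $L=\lfloor\sqrt{k-1}\rfloor$, Theorem 2 of [1] states the ratio
$$\frac{k(L+2)-2}{(L+1)(k-1)}=1+\frac1{L+1}+\frac{L}{(L+1)(k-1)}. \tag{5}$$
However, the value of $\alpha$ chosen in Subcase 2b of that proof violates the hypothesis of Case 2, and the example below refutes (5). The following bound, which appears as expression (R1b) in [1], does hold.

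**Theorem B.** For even $k$ and $L\ge1$, $L$-Greedy has ratio at most
$$1+\frac1{L+1}+\frac{L(L-1)}{(L+1)(k-1)}.$$

With $L=\lfloor\sqrt{k-1}\rfloor$, this is $1+O(1/\sqrt k)$. It equals $3/2$ for $k=4$ and agrees with (5) for $k=6,8$.

*Proof.* Among the augmenting paths left in $M\triangle O$, let $a$ have more than $2L+1$ edges, and let $b$ be the number of others. Each of the others contains an edge flipped $k$ times. That edge is outside $M$ and both its ends are matched, so the path contains at least two edges of $M$. Hence $(L+1)a+2b\le|M|$.

Each of these $2b$ ends was an interior vertex of at least $k-1$ applied paths. There were $|M|$ applied paths, each with at most $2L$ interior vertices. Hence $(k-1)b\le L|M|$. Combining the two inequalities,
$$(L+1)(a+b)\ \le\ |M|+(L-1)b\ \le\ \Big(1+\frac{L(L-1)}{k-1}\Big)|M|.$$
Since $\mathrm{OPT}=|M|+a+b$, the bound follows. ∎

**Counterexample to (5).** Take $k=18$ and $L=4$, so that (5) equals $106/85<1.25$. Only arrivals are used.

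1. Present three disjoint edges, which are accepted. Join them into a path of five edges, with ends $u$ and $v$.
2. Repeat eight times, with fresh vertices: add $uu'$ and $vv'$, then $u'u''$ and $v'v''$. Each time, the algorithm applies paths of lengths $7$ and $9$. The three original edges have now been flipped $17$ times. The matching consists of them and $16$ *side edges* of the form $u'u''$ or $v'v''$.
3. For each original edge $xy$, add pendant edges $xx'$ and $yy'$. The algorithm flips $xy$ for the last time. Then add pendant edges $x'x''$ and $y'y''$, creating an augmenting path that it cannot apply. Now $|M|=22$ and $\mathrm{OPT}=25$.
4. Link $15$ side edges into three chains of five, joining the doubly primed end of each side edge to the singly primed end of the next. Then attach pendant edges at both ends of each chain. The three new augmenting paths have length $11>2L+1$, so none is applied.

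The matching $O$ changes only when the graph acquires a perfect matching. That perfect matching is always unique, as repeatedly matching and removing leaves shows. So the run is forced, and its ratio is $28/22>1.27$.
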